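\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
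\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Fluctuations of Semilinear Equations with Random Potentials in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central limit theorem, in every dimension $d\ge2$, for semilinear elliptic equations with a rapidly oscillating random potential. The solution, centered at its mean and divided by $\eps^{d/2}$, converges in distribution to a Gaussian field in $H^s$ for all $s<2-\frac d2$, and this range is sharp. The maximal correlation coefficient of the potential need only tend to zero, at no prescribed rate. The nonlinearity is $C^1$ and the domain is any bounded open set. A growth condition on the derivative of the nonlinearity is used only for sources that allow unbounded solutions, and it is removed for potentials generated locally by independent variables. We also compute the bias, which is negligible for $d\le3$, shifts the Gaussian limit for $d=4$, and dominates for $d\ge5$. This extends a theorem of Bal and Jing for $d=2,3$.
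\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}
Let $D\subset\R^d$, $d\ge2$, be a bounded open set. This paper concerns the random fluctuations of the solution to
\begin{equation}\label{e.rpde}
\left\{
\begin{aligned}
&-\Delta u^\eps+q_\eps(x,\om)u^\eps+f(u^\eps)=g(x),\quad&&x\in D,\\
&u^\eps=0,&&x\in\partial D,
\end{aligned}
\right.
\end{equation}
where $q_\eps(x,\om)=q(\frac x\eps,\om)$ and $q$ is a bounded stationary ergodic random field. Write $\ol q=\E q$ and $\nu=q-\ol q$. As $\eps\to0$, $u^\eps$ converges to the solution of
\begin{equation}\label{e.hpde}
\left\{
\begin{aligned}
&-\Delta u+\ol q\,u+f(u)=g(x),\quad&&x\in D,\\
&u=0,&&x\in\partial D.
\end{aligned}
\right.
\end{equation}
Formally, the leading random part of $u^\eps-u$ is $-\cG_u(\nu_\eps u)$, where $\cG_u$ inverts the linearized operator $\cL_u=-\Delta+\ol q+f'(u)$. Our aim is to justify this in all dimensions.

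The formula appears in the work of Figari, Orlandi and Papanicolaou \cite{FOP}, who proved it for a linear equation in dimension three. Bal \cite{Bal} treated linear equations with general mixing potentials for $d\le3$. Jing \cite{Jing}, who also allowed periodic diffusion coefficients, reached $d=4,5$ in the linear case, with convergence of $\eps^{-d/2}(u^\eps-\E u^\eps)$ in $H^{-1}$. The closest result to ours is that of Bal and Jing \cite{BJ}. They proved that $\eps^{-d/2}(u^\eps-u)$ has a Gaussian limit in $L^2(D)$ for \eqref{e.rpde} when $d=2,3$, $\partial D$ is $C^2$, $f$ is $C^2$ with subcritical growth, and the maximal correlation coefficient $\varrho$ of $q$ satisfies $\int_0^\infty\varrho^{1/2}(r)r^{d-1}dr<\infty$. They raised the question of dimensions $d\ge4$, where a source $g\in L^2$ no longer produces bounded solutions. For eigenvalues of linear problems with independent randomness, central limit theorems around the mean are known in all dimensions \cite{BFK,BF}. For potentials of large amplitude, which we do not consider, see \cite{BG,HP}.

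The arguments of \cite{Bal,Jing,BJ} truncate a Neumann series and estimate fourth moments of $\nu$. In high dimensions the fluctuations, of size $\eps^{d/2}$, are far smaller than the error $u^\eps-u$, of size $\eps^2$. An expansion would then need more and more terms, and more and more derivatives of $f$. We instead write a random field as a sum of pieces, each depending only on the potential within some distance $r$, and we charge such a piece $r^{d/2}$ times its size. The resulting norm controls spatial averages on the scale of the central limit theorem and is stable under Lipschitz nonlinearities. The short-range part of the Green's operator is small in this norm, which yields an approximate solution by contraction. The long-range part is handled by monotonicity of the equation on the space of \emph{centered} random fields.

Several ingredients have precedents. Approximation by local functions is classical for mixing sequences \cite[\S21]{Bil}. Multiscale decompositions into local random variables, and semigroup decompositions, are central to the theory of divergence-form equations \cite{AKM,GO,Fi}. The moment inequality for mixing sums is due to Bradley \cite{Br} and to Bryc and Smole\'nski \cite{BS}. Theorem \ref{t.ind} rests on resampling independent variables, in the spirit of \cite{BFK}.

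The outcome is that the fluctuations about the mean are of order $\eps^{d/2}$ and Gaussian in every dimension, under the sole mixing condition $\varrho(r)\to0$. As far as we know, for $d\ge6$ this is new even when $f=0$. One case remains open: $d\ge4$ with a general mixing potential, an unbounded solution and a rapidly growing $f'$ all at once.

Section \ref{s.main} states the assumptions and results. Section \ref{s.unif} collects uniform estimates. Section \ref{s.size} proves the bounds on the fluctuations, and Section \ref{s.law} identifies the limits. Section \ref{s.disc} contains a counterexample and the open case.

\section{Assumptions and Main Results}\label{s.main}

\subsection{Assumptions}
Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ on $D$. The first two conditions below are assumed throughout.
\begin{itemize}
\item[{[A1]}] $q$ is a jointly measurable, stationary and ergodic random field on $(\Om,\cF,\bP)$, and $|q|\le M$.
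\item[{[A2]}] $g\in L^2(D)$, $f\in C^1(\R)$, and there is $c>0$ with $\lambda_1+q(x,\om)+f'(t)\ge c$ for all $x,\om,t$.
\item[{[A3]}] $g\in L^p(D)$ for some finite $p\ge2$. If $p\le\frac d2$, then $|f'(t)|\le C(1+|t|^\kappa)$ for some $\kappa>0$ with $\kappa(d-2p)<2p$.
\end{itemize}
For $d=2,3$, [A3] follows from [A2]. For $g\in L^2$ it allows any polynomial growth of $f'$ when $d=4$, and any $\kappa<\frac4{d-4}$ when $d\ge5$. This includes the Sobolev critical exponent $\kappa=\frac4{d-2}$.

For a compact set $S\subset\R^d$, let $\cF_S$ be the completed $\sigma$-algebra generated by $\{q(x):x\in S\}$. Let $\varrho(r)$ be the supremum of the correlations between $Y\in L^2(\cF_S)$ and $Y'\in L^2(\cF_{S'})$, over all compact $S,S'$ at distance at least $r$. This is the coefficient used in \cite{BJ}. Let $\mu$ be the spectral measure of $\nu$, so that $R(x):=\E\,\nu(x)\nu(0)=\int e^{ik\cdot x}\mu(dk)$. We use three conditions on the dependence.
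\begin{itemize}
\item[{[R]}] $\mu$ has a bounded density. This holds, for instance, if $R\in L^1(\R^d)$.
\item[{[M]}] $\varrho(r)\to0$ as $r\to\infty$.
\item[{[I]}] There are independent random elements $(\zeta_j)_{j\in\Z^d}$ and $r_1>0$ such that $q(x)$ is a measurable function of $x$ and $(\zeta_j)_{|j-x|\le r_1}$.
\end{itemize}
Condition [I] covers bounded local functions of a Poisson process, and it implies [M]. We show below that [M] implies [R], and also the existence of
\begin{equation}\label{e.sigma}
\sigma^2:=\lim_{L\to\infty}L^{-d}\Var\int_{[0,L]^d}\nu(x)\,dx .
\end{equation}
When $R$ is integrable, $\sigma^2=\int R$. Under [R] and for $d\ge3$, the constant
\[
\beta:=\int_{\R^d}|k|^{-2}\,\mu(dk)
\]
is finite, and it is positive unless $\nu\equiv0$.

\medskip
\noindent{\bf Notations.} Functions on $D$ are extended by zero, and $H^s$ means $H^s(\R^d)$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, $\Pi v=v-\E v$, and $\ol u^\eps=\E u^\eps$. A subscript $\eps$ on a stationary field denotes evaluation at $x/\eps$. Unless stated otherwise, $0<\eps\le\frac12$. Constants $C$ may depend on the data and on the exponents in the norms, but never on $\eps$. Dependence on the auxiliary parameters $\tau$ and $\delta$ is displayed.

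\subsection{Main results}
We begin with the size of the error. Set $e_d(\eps)=\eps^{d/2}$ for $d=2,3$, $e_4(\eps)=\eps^2|\log\eps|^{1/2}$, and $e_d(\eps)=\eps^2$ for $d\ge5$.

\begin{theorem}\label{t.size}
Assume {\upshape[A1]--[A3]} and {\upshape[M]}. For every $n\in[2,\infty)$ and $s<2-\frac d2$,
\begin{equation}\label{e.size}
\|u^\eps-\E u^\eps\|_{L^n(\Om,H^s)}\le C\eps^{d/2}.
\end{equation}
Moreover, even if {\upshape[M]} is weakened to {\upshape[R]},
\begin{equation}\label{e.sizeL2}
\|u^\eps-u\|_{L^2(\Om,L^2)}\le Ce_d(\eps).
\end{equation}
\end{theorem}

Let $G_u$ be the kernel of $\cG_u$ and let $W$ be the $d$-parameter Wiener process. The main result is the following.

\begin{theorem}\label{t.main}
Assume {\upshape[A1]--[A3]} and {\upshape[M]}. For every $d\ge2$, $n\in[2,\infty)$ and $s<2-\frac d2$, as $\eps\to0$,
\begin{equation}\label{e.lin}
\eps^{-d/2}\big\|u^\eps-\E u^\eps+\cG_u(\nu_\eps u)\big\|_{L^n(\Om,H^s)}\longrightarrow0
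\end{equation}
and
\begin{equation}\label{e.clt}
\frac{u^\eps-\E u^\eps}{\eps^{d/2}}\xrightarrow{\rm distribution}X:=\sigma\int_DG_u(\cdot,y)u(y)\,dW(y)\quad\text{in }H^s.
\end{equation}
If $\sigma>0$ and $u\not\equiv0$, then almost surely $X\notin H^{2-d/2}$.
\end{theorem}

Under [I], no growth condition is needed.

\begin{theorem}\label{t.ind}
Assume only {\upshape[A1], [A2]} and {\upshape[I]}. Then, for every $d\ge2$ and $s<2-\frac d2$, \eqref{e.size} and \eqref{e.lin} hold with $n=2$, and \eqref{e.clt} holds.
\end{theorem}

The next theorem describes the uncentered error. It uses no mixing condition.

\begin{theorem}\label{t.bias}
Assume {\upshape[A1]--[A3]} and {\upshape[R]}. If $d=4$, assume also that $f\in C^2$, with $f''$ of polynomial growth in the case $p=2$.
\begin{itemize}
\item[(i)] If $d=2,3$, then $\eps^{-d/2}(u^\eps-u+\cG_u(\nu_\eps u))\to0$ in $L^1(\Om,H^s)$ for all $s<2-\frac d2$.
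\item[(ii)] If $d\ge4$, then for all $\varphi\in L^\infty(D)$,
\[
\eps^{-2}\langle u^\eps-u+\cG_u(\nu_\eps u),\varphi\rangle\to\beta\langle\cG_uu,\varphi\rangle\quad\text{in }L^1(\Om).
\]
Moreover, $\eps^{-2}(\E u^\eps-u)\to\beta\,\cG_uu$ in $H^s$ for all $s<0$.
\end{itemize}
\end{theorem}

Combining Theorems \ref{t.size}, \ref{t.main} and \ref{t.bias} gives three regimes.

\begin{corollary}\label{c.regimes}
Assume {\upshape[M]} and the hypotheses of Theorem \ref{t.bias}, and let $s<2-\frac d2$. Then $\eps^{-d/2}(u^\eps-u)$ converges in distribution in $H^s$ to $X$ if $d=2,3$, and to $X+\beta\,\cG_uu$ if $d=4$. If $d\ge5$, then $\eps^{-2}(u^\eps-u)\to\beta\,\cG_uu$ in $L^2(\Om,H^s)$.
\end{corollary}

\begin{remark}
The case $d=2,3$ of the corollary contains the main theorem of \cite{BJ}, with weaker hypotheses and a stronger topology. For $d\ge4$, $\nu\not\equiv0$ and $u\not\equiv0$, the corollary shows that $\E u^\eps$ cannot be replaced by $u$ in \eqref{e.clt}. For $d\le4$, Theorem \ref{t.bias} reduces the limit law of $\langle u^\eps-u,\varphi\rangle$ to that of a linear functional of $\nu$ under [R] alone. In contrast, for $d\ge5$, [R] does not imply \eqref{e.size}; see Section \ref{s.counter}.
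\end{remark}

\section{Uniform Estimates and Homogenization}\label{s.unif}

\subsection{Well-posedness and a deterministic envelope}
Let $\cA=-\Delta-\lambda_1+c$ with Dirichlet conditions. This operator is coercive on $H^1_0(D)$, and $\cG=\cA^{-1}$ preserves positivity. Equation \eqref{e.rpde} reads
\[
\cA u^\eps+F(u^\eps)=g,\qquad F(t)=F(x,\om,t):=(q_\eps+\lambda_1-c)t+f(t),
\]
and $F$ is nondecreasing in $t$ by [A2]. Put $U=\cG|g-f(0)|\in H^1_0(D)$.

\begin{lemma}\label{l.well}
Problem \eqref{e.rpde} has a unique weak solution $u^\eps\in H^1_0(D)$ with $f(u^\eps)\in L^2$, and $|u^\eps|\le U$. The same holds for \eqref{e.hpde}.
\end{lemma}

\begin{proof}
Let $f_N$ be the $C^1$ function equal to $f$ on $[-N,N]$ and affine on each side. The problem with $f_N$ is Lipschitz and strongly monotone, so it has a solution $u_N$, bounded in $H^1_0$ uniformly in $N$. Testing with the nondecreasing function $t\mapsto f_N(t)-f(0)+(\lambda_1+M)t$ of $u_N$ shows that $f_N(u_N)$ is bounded in $L^2$. A subsequence of $u_N$ converges weakly in $H^1_0$ and almost everywhere to a solution. Monotonicity gives uniqueness.

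Test $\cA(u^\eps-U)\le F(0)-F(u^\eps)$ with $(u^\eps-U)_+$ to get $u^\eps\le U$. The lower bound is symmetric. Monotonicity also gives continuous dependence on the potential, so $u^\eps$ is measurable in $\om$. The proof applies to the constant potential $\ol q$ as well.
\end{proof}

Define the deterministic function
\[
B(x)=2M+\lambda_1+2\max_{|t|\le U(x)}|f'(t)|.
\]
Call a measurable function $a$ \emph{admissible} if $0\le a\le B$. For such $a$, we define $\cA+a$ by its closed quadratic form on $\cH_a=\{z\in H^1_0(D):\int az^2<\infty\}$. In particular $\cL_u=\cA+a_0$, where $a_0=\ol q+\lambda_1-c+f'(u)$ is admissible.

Let $\cD$ be the space of bounded functions in $H^1_0(D)$ that vanish outside $\{U\le N\}$ for some $N$. Since $B$ is bounded on these sets, $\cD\subset\cH_a$. The space $\cD$ is dense in both $\cH_a$ and $H^1_0(D)$. Indeed, truncate $z$ to make it bounded and then multiply it by $\min\{1,(2-U/N)_+\}$. The additional gradient term is at most $\|z\|_{L^\infty}|\nabla U|/N$.

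\subsection{Green's function estimates}
Let $\mathsf p_t$ be the heat kernel of $\R^d$ and $\Gamma_\tau=\int_0^\tau\mathsf p_t\,dt$. For admissible $a$, let $P^a_t$ be the kernel of $e^{-t(\cA+a)}$. We use the standard domination property \cite{Ou}: if $a\ge a'$, then
\begin{equation}\label{e.dom}
0\le P^a_t(x,y)\le P^{a'}_t(x,y)\le e^{\lambda_1t}\,\mathsf p_t(x-y).
\end{equation}
Let $G^a=\int_0^\infty P^a_t\,dt$ and $G=G^0$. For $0<\tau\le1$, define
\[
\cK_\tau=\int_0^\tau e^{-t\cA}\,dt,\qquad\text{so that}\qquad\cA\cK_\tau=1-e^{-\tau\cA}.
\]
Its kernel satisfies $0\le K_\tau(x,y)\le C\Gamma_\tau(x-y)$.

\begin{lemma}\label{l.green}
For admissible $a$ we have $0\le G^a(x,y)\le G(x,y)\le C\Gamma_1(x-y)$. For $s<2-\frac d2$, uniformly in $y$, $a$ and $\tau$,
\begin{equation}\label{e.GHs}
\|G^a(\cdot,y)\|_{H^s}+\|K_\tau(\cdot,y)\|_{H^s}\le C.
\end{equation}
\end{lemma}

\begin{proof}
For $t\le1$, \eqref{e.dom} gives $\|P^a_t(\cdot,y)\|_{L^2}\le Ct^{-d/4}$. The semigroup property and the spectral theorem then give $\|P^a_t(\cdot,y)\|_{H^1}\le Ct^{-d/4-1/2}$. They also show that, for $t\ge1$, the $H^1$ and $L^\infty$ norms of $P^a_t(\cdot,y)$ are at most $Ce^{-ct}$. The pointwise bound follows, since $\Gamma_1$ is bounded below on bounded sets.

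For \eqref{e.GHs} we may assume $s>1-\frac d2$. We claim that $\|P^a_t(\cdot,y)\|_{H^s}\le Ct^{-(d+2s)/4}$ for $t\le1$. If $0\le s<1$, this follows by interpolation. If $s<0$, positivity of the Bessel kernel gives $\|z\|_{H^s}\le\|z'\|_{H^s}$ whenever $|z|\le z'$. The claim then follows from \eqref{e.dom} and the Fourier transform of $\mathsf p_t$. Since $d+2s<4$, we can integrate in $t$.
\end{proof}

\begin{lemma}\label{l.B}
Under {\upshape[A3]}, $B\in L^b(D)$ for some finite $b>\max\{2,\frac d2\}$. The operators $B\cG$ and $\cG B$ are bounded on $L^2(D)$, and $\int B|z||z'|\le C\|z\|_{H^1}\|z'\|_{H^1}$ on $H^1_0(D)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.green} and Young's inequality, $U\in L^r$ whenever $\frac1r>\frac1p-\frac2d$. If $p>\frac d2$, then $U$ and $B$ are bounded. Otherwise $d\ge4$, and [A3] lets us choose such an $r<\infty$ with $b:=r/\kappa>\frac d2$. Since $\Gamma_1\in L^{b/(b-1)}$, the inequalities of H\"older and Young bound $B\cG$, and $\cG B$ is its adjoint. The last assertion follows from Sobolev's inequality.
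\end{proof}

We will also use a standard consequence of Rellich's theorem. Given $s<s'$ and $\eta>0$, there are $\varphi_1,\dots,\varphi_N\in C_c^\infty(\R^d)$ such that
\begin{equation}\label{e.ehr}
\|z\|_{H^s}\le\eta\|z\|_{H^{s'}}+\sum_{i=1}^N|\langle z,\varphi_i\rangle|\qquad\text{for all $z\in H^{s'}$ supported in $\ol D$.}
\end{equation}

\subsection{Sums of local random variables}
The following lemma and its proof by random signs are from \cite{Br,BS}. We recall the proof for completeness.

\begin{lemma}\label{l.mix}
Assume {\upshape[M]} and let $n\in[2,\infty)$. Let $Y_i$ be finitely many centered random variables, measurable with respect to $\cF_{S_i}$, where the compact sets $S_i$ are at mutual distance at least $r$. There are $r_0$ and $C$, depending only on $n$ and $\varrho$, such that for $r\ge r_0$,
\[
\Big\|\sum Y_i\Big\|_{L^n}^2\le C\sum\|Y_i\|_{L^n}^2,\qquad
\frac{1-\varrho(r)}{1+\varrho(r)}\sum\E Y_i^2\le\E\Big(\sum Y_i\Big)^2\le\frac{1+\varrho(r)}{1-\varrho(r)}\sum\E Y_i^2 .
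\]
\end{lemma}

\begin{proof}
Split the indices into two groups. Let $Y,Y'$ be the two partial sums and $S,S'$ the two unions of sets. Both $\E(Y\pm Y')^2$ lie between $(1-\varrho(r))$ and $(1+\varrho(r))$ times $\E Y^2+\E Y'^2$. Averaging $\E(Y-Y')^2$ over all splittings gives $\sum\E Y_i^2$, and the second assertion follows.

The map $Z\mapsto\E[\Pi Z\,|\,\cF_S]$ has norm at most $\varrho(r)$ on $L^2(\cF_{S'})$ and at most $2$ on $L^\infty(\cF_{S'})$. By interpolation its norm on $L^n(\cF_{S'})$ is at most $2\varrho(r)^{2/n}$, which is at most $\frac12$ for large $r$. Conditioning on $\cF_S$ gives $\|Y-Y'\|_{L^n}\ge\|Y\|_{L^n}-\frac12\|Y'\|_{L^n}$. Adding the symmetric inequality, we get $\|Y+Y'\|_{L^n}\le4\|Y-Y'\|_{L^n}$. Average the $n$-th power over all splittings, and apply the inequalities of Khintchine and Minkowski.
\end{proof}

Fix $n\in[2,\infty)$. Let $\cX$ be the Bochner space $L^2(D,L^n(\Om,\cF_{\ol D/\eps}))$, with norm
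\[
\|v\|_\cX=\Big(\int_D\|v(x)\|_{L^n(\Om)}^2\,dx\Big)^{1/2}.
\]
For $r\ge\eps$, let $\cX_r$ be the closed subspace of those $v$ such that, for almost every $x$, $v(x)$ is measurable with respect to $\{q_\eps(y):y\in\ol D,\ |y-x|\le r\}$.

\begin{lemma}\label{l.local}
Assume {\upshape[M]}. Let $v\in\cX_r$ be centered, and let $\Theta$ be a measurable map from $D$ to a separable Hilbert space $\sH$. If the right side is finite, then
\[
\Big\|\int_D\Theta(y)v(y)\,dy\Big\|_{L^n(\Om,\sH)}^2\le Cr^d\int_D\|\Theta(y)\|_\sH^2\,\|v(y)\|_{L^n(\Om)}^2\,dy .
\]
This holds for all $\eps>0$, with $C$ depending only on $n$, $d$ and $\varrho$.
\end{lemma}

\begin{proof}
By expansion in an orthonormal basis and Minkowski's inequality, it suffices to take $\sH=\R$. Tile $\R^d$ by cubes $Q$ of side $r$ and set $Y_Q=\int_{Q\cap D}\Theta v$. Then $\|Y_Q\|_{L^n}^2\le r^d\int_{Q\cap D}\Theta^2\|v\|_{L^n}^2$, and $Y_Q$ depends only on $q_\eps$ in the $r$-neighborhood of $Q$. Sort the cubes into $\lceil r_0+3\rceil^d$ periodic classes. Within a class, these neighborhoods are at least $r_0r\ge r_0\eps$ apart, so Lemma \ref{l.mix} applies.
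\end{proof}

Taking $v=\nu_\eps$ and $r=\eps$ gives
\begin{equation}\label{e.white}
\Big\|\int_D\Theta(y)\nu_\eps(y)\,dy\Big\|_{L^n(\Om,\sH)}\le C\eps^{d/2}\|\Theta\|_{L^2(D,\sH)},
\end{equation}
with $C$ independent of $D$. By Plancherel's theorem, the case $n=2$ of this bound is equivalent to [R]. Hence [M] implies [R]. Combining \eqref{e.white} with \eqref{e.GHs}, for deterministic admissible $a$ and $s<2-\frac d2$ we obtain
\begin{equation}\label{e.linHs}
\|(\cA+a)^{-1}(\nu_\eps u)\|_{L^n(\Om,H^s)}\le C\eps^{d/2}.
\end{equation}
Under [R] alone, \eqref{e.white} and \eqref{e.linHs} hold with $n=2$.

\subsection{Homogenization}
Let $\nu'$ be a centered stationary field with spectral measure $\mu'$, and let $\phi\in H^1_0(D)$. Then $\E|\widehat{\nu'_\eps\phi}(\eta)|^2=\int|\hat\phi(\eta-k/\eps)|^2\mu'(dk)$. The inequality $1+|k|^2\le2(1+|\eta|^2)(1+|\eta-k|^2)$ therefore gives
\begin{equation}\label{e.H-1}
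\E\|\nu'_\eps\phi\|_{H^{-1}}^2\le2\|\phi\|_{H^1}^2\int\frac{\eps^2}{\eps^2+|k|^2}\,\mu'(dk).
\end{equation}
For $\nu'=\nu$ and under [R], the right side tends to zero. It is at most $2\beta\eps^2\|\phi\|_{H^1}^2$ if $d\ge3$.

The error $\xi^\eps=u^\eps-u$ solves
\begin{equation}\label{e.xi}
(\cA+a_\eps)\xi^\eps=-\nu_\eps u,\qquad a_\eps=q_\eps+\lambda_1-c+h_\eps,\qquad h_\eps=\int_0^1f'(u+t\xi^\eps)\,dt,
\end{equation}
and $a_\eps$ is admissible. Testing with $\xi^\eps$ gives
\begin{equation}\label{e.energy}
\|\xi^\eps\|_{H^1}\le C\|\nu_\eps u\|_{H^{-1}}.
\end{equation}
Thus, under [R], $u^\eps\to u$ in $L^2(\Om,H^1)$. Assumption [A3] is not needed for this.

\section{Quantitative Estimates of the Fluctuations}\label{s.size}

In this section we assume [A3] and [M], take $b$ from Lemma \ref{l.B}, and set $\theta=1-\frac d{2b}>0$.

\subsection{A norm that measures locality}
For $v\in\cX$, define
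\[
\|v\|_*=\inf\Big\{\sum_{i=1}^Nr_i^{d/2}\|v_i\|_\cX\ :\ N\ge1,\ v=\sum_{i=1}^Nv_i,\ v_i\in\cX_{r_i},\ r_i\ge\eps\Big\}.
\]
Since $\cX_r=\cX$ for $r\ge\diam D$, we have $\eps^{d/2}\|v\|_\cX\le\|v\|_*\le(1+\diam D)^{d/2}\|v\|_\cX$. So for fixed $\eps$ the two norms are equivalent, and in particular $\|v\|_*$ is finite. Applying $\Pi$ to each piece shows that $\|\Pi v\|_*\le2\|v\|_*$. It also shows that, for centered $v$, we may use centered pieces at the cost of a factor $2$.

\begin{lemma}\label{l.norm}
The following hold, with constants independent of $\eps$ and $\tau\in(0,1]$.
\begin{itemize}
\item[(a)] For $\Theta:D\to\sH$ as in Lemma \ref{l.local} and $v\in\cX$,
\[
\Big\|\int_D\Theta\,\Pi v\Big\|_{L^n(\Om,\sH)}\le C\|\Theta\|_{L^\infty(D,\sH)}\|v\|_*.
\]
\item[(b)] Let $\Lambda(t)$ be a measurable function of $(x,q_\eps(x),t)$ that is $B(x)$-Lipschitz in $t$. If $m$ is a deterministic function and $Bv\in\cX$, then $\|\Lambda(m+v)-\Lambda(m)\|_*\le\|Bv\|_*$.
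\item[(c)] For $v\in\cX$, $\|B\cK_\tau v\|_\cX\le C\tau^\theta\|v\|_\cX$. If $v$ is centered, then $\|B\cK_\tau v\|_*\le C\tau^\theta\|v\|_*$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{l.local} to each $\Pi v_i$ and sum.

(b) Write $Bv=\sum v_i$ with $v_i\in\cX_{r_i}$ and $r_1\le r_2\le\cdots$. Put $m_j=m+B^{-1}\sum_{i\le j}v_i$. Then $\Lambda(m_j)-\Lambda(m_{j-1})$ is bounded pointwise by $|v_j|$ and belongs to $\cX_{r_j}$. These differences add up to $\Lambda(m+v)-\Lambda(m)$.

(c) For $\ell\in2^{\Z}$, let $\cK^\ell$ be the operator with kernel $K^\ell(x,y)=K_\tau(x,y)\one_{\{\ell/2<|x-y|\le\ell\}}$. This kernel is at most $C\Gamma_\tau(\ell/2)$, where $\Gamma_\tau$ is viewed as a function of the radius. Set $A_\ell=\ell^{d-d/b}\,\Gamma_\tau(\ell/2)$. Then
\begin{equation}\label{e.sumA}
\sum_\ell A_\ell\le C\int_0^\tau t^{-d/2}\sum_\ell\ell^{d-d/b}e^{-\ell^2/(16t)}\,dt\le C\int_0^\tau t^{-\frac d{2b}}\,dt\le C\tau^\theta.
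\end{equation}
The inequalities of Minkowski, H\"older and Young give
\begin{equation}\label{e.K1}
\|B\cK^\ell v\|_\cX\le C\|B\|_{L^b}\Gamma_\tau(\ell/2)\,\|\one_{\{|x|\le\ell\}}\|_{L^{b/(b-1)}}\|v\|_\cX\le CA_\ell\|v\|_\cX.
\end{equation}
Summing over $\ell$ proves the first bound.

For the second bound it is enough to show $\|B\cK_\tau v\|_*\le C\tau^\theta r^{d/2}\|v\|_\cX$ for centered $v\in\cX_r$. For each $x$, apply Lemma \ref{l.local} with $\Theta(y)=B(x)K^\ell(x,y)$, and then integrate in $x$. Since $\int_{|x-y|\le\ell}B^2(x)\,dx\le C\ell^{d-2d/b}$, we get
\begin{equation}\label{e.K2}
\|B\cK^\ell v\|_\cX\le C(r/\ell)^{d/2}A_\ell\|v\|_\cX.
\end{equation}
Now $B\cK^\ell v\in\cX_{r+\ell}$. Using \eqref{e.K1} for $\ell\le r$ and \eqref{e.K2} for $\ell>r$, we find
\[
\|B\cK^\ell v\|_*\le(r+\ell)^{d/2}\|B\cK^\ell v\|_\cX\le CA_\ell\,r^{d/2}\|v\|_\cX.
\]
We conclude by \eqref{e.sumA}.
\end{proof}

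\subsection{Decomposition of the solution}
Let $\tilde f(x,\cdot)$ be the $C^1$ function equal to $f$ on $[-U(x),U(x)]$ and affine on each side, with slopes $f'(\pm U(x))$. Define $\tilde F$ like $F$, with $\tilde f$ in place of $f$. Then $0\le\partial_t\tilde F\le B$ for all $t$, and $\tilde F(u^\eps)=F(u^\eps)$. Note also that $BU\in L^2$ by Lemma \ref{l.B}.

\begin{lemma}\label{l.dec}
There is $\tau_0>0$, independent of $\eps$, such that for every $\tau\in(0,\tau_0]$,
\[
u^\eps=\ol u^\eps-\cK_\tau\Phi+w,
\]
where $\Phi\in\cX$ is centered and
\[
\|\Phi\|_*\le C\eps^{d/2},\qquad\|w\|_{L^n(\Om,H^1_0)}\le C_\tau\eps^{d/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: short scales.} On the centered fields in $\cX$, consider the map
\[
T\Phi=\Pi\tilde F(\ol u^\eps-\cK_\tau\Phi)=\nu_\eps\ol u^\eps+\Pi\big[\tilde F(\ol u^\eps-\cK_\tau\Phi)-\tilde F(\ol u^\eps)\big].
\]
By Lemma \ref{l.norm}(c), $T$ has Lipschitz constant at most $C\tau^\theta$ for $\|\cdot\|_\cX$. For small $\tau$ it thus has a fixed point $\Phi$. Since $\nu_\eps\ol u^\eps\in\cX_\eps$ and $|\ol u^\eps|\le U$, parts (b) and (c) of that lemma give
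\[
\|\Phi\|_*\le2M\eps^{d/2}\|U\|_{L^2}+C\tau^\theta\|\Phi\|_*.
\]
For small $\tau$ the last term can be absorbed.

\emph{Step 2: long scales.} Let $v=\ol u^\eps-\cK_\tau\Phi$ and $w=u^\eps-v$. Then $\E w=0$ and $\Phi=\Pi\tilde F(v)$. We also have $\cA(u^\eps-\ol u^\eps)=-\Pi\tilde F(u^\eps)$. Write $\tilde F(u^\eps)-\tilde F(v)=aw$ with $0\le a\le B$. Using $\cA\cK_\tau=1-e^{-\tau\cA}$, we obtain
\begin{equation}\label{e.w}
\cA w+aw-\E(aw)=-\Psi,\qquad\Psi:=e^{-\tau\cA}\Phi.
\end{equation}
Lemma \ref{l.norm}(a), with $\sH=L^2$ and $\Theta(y)=P^0_\tau(\cdot,y)$, gives $\|\Psi\|_{L^n(\Om,L^2)}\le C\tau^{-d/4}\eps^{d/2}$.

Test \eqref{e.w} with $w$ and take expectations. The term $\E(aw)$ drops out because $w$ is centered, and $aw^2\ge0$. Hence
\[
\|w\|_{L^2(\Om,H^1)}\le C\|\Psi\|_{L^2(\Om,L^2)}\le C_\tau\eps^{d/2}.
\]
Finally, test \eqref{e.w} with $w$ for fixed $\om$. By the last assertion of Lemma \ref{l.B},
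\[
\|w\|_{H^1}\le C\,\E\|w\|_{H^1}+C\|\Psi\|_{L^2},
\]
which gives the bound in $L^n(\Om)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.size}]
Take $\tau=\tau_0$ in Lemma \ref{l.dec}. Lemma \ref{l.norm}(a), with $\sH=H^s$ and $\Theta(y)=K_\tau(\cdot,y)$, together with \eqref{e.GHs}, gives $\|\cK_\tau\Phi\|_{L^n(\Om,H^s)}\le C\eps^{d/2}$. Since $s<1$, the bound on $w$ completes the proof of \eqref{e.size}.

For \eqref{e.sizeL2} we use only [A3] and [R]. Let $\chi^\eps=-\cG(\nu_\eps u)$. By \eqref{e.xi},
\begin{equation}\label{e.xichi}
(\cA+a_\eps)(\xi^\eps-\chi^\eps)=-a_\eps\chi^\eps.
\end{equation}
So $|\xi^\eps-\chi^\eps|\le\cG(B|\chi^\eps|)$, and $\|\xi^\eps\|_{L^2}\le C\|\chi^\eps\|_{L^2}$ by Lemma \ref{l.B}. Split the kernel $G$ at $|x-y|=\eps$. Use Young's inequality for the near part and \eqref{e.white} for the far part. This gives
\[
\|\chi^\eps\|_{L^2(\Om,L^2)}\le C\int_{|z|\le\eps}\Gamma_1+C\eps^{d/2}\Big(\int_{|z|>\eps}\Gamma_1^2\Big)^{1/2}\le Ce_d(\eps).\qedhere
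\]
\end{proof}

\section{Limiting Distributions}\label{s.law}

\subsection{The linear term}
We first need the central limit theorem for the potential itself. It is a continuum version of a theorem of Bradley \cite{Br}.

\begin{lemma}\label{l.clt}
Assume {\upshape[M]}. The limit \eqref{e.sigma} exists. For $\phi\in L^2(D)$, the variable $\eps^{-d/2}\langle\nu_\eps,\phi\rangle$ converges in distribution to a centered Gaussian of variance $\sigma^2\|\phi\|_{L^2}^2$.
\end{lemma}

\begin{proof}
Let $\sigma_L=L^{-d/2}\|\int_{[0,L]^d}\nu\|_{L^2(\Om)}$, which is bounded by \eqref{e.white}. For $L'\gg L$, pack $[0,L']^d$ with cubes of side $L$ separated by corridors of width $\sqrt L$. As $L'\to\infty$, the uncovered volume fraction is $O(L^{-1/2})$. By \eqref{e.white} and the two-sided bound in Lemma \ref{l.mix},
\[
\limsup_{L'\to\infty}|\sigma_{L'}-\sigma_L|\le C\big(L^{-1/4}+\varrho(\sqrt L)\big)
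\]
for large $L$. Hence $\sigma_L$ converges.

By \eqref{e.white} and density, we may assume that $\phi$ is a dyadic step function. For small dyadic $\delta$, write $\phi=\sum_j\alpha_j\one_{Q_j}$ with $O(\delta^{-d})$ cubes of side $\delta$. Let $Q_j'$ be the concentric cubes of side $\delta-\delta^2$, and put $Y_j=\eps^{-d/2}\alpha_j\int_{Q_j'}\nu_\eps$. For fixed $\delta$,
\[
\Big|\E e^{i\sum Y_j}-\prod\E e^{iY_j}\Big|\le C_\delta\,\varrho(\delta^2/\eps)\to0,\qquad\E Y_j^2\to\sigma^2\alpha_j^2|Q_j'|.
\]
By \eqref{e.white}, $\E|Y_j|^3\le C\delta^{3d/2}$, so $|\E e^{iY_j}-e^{-\E Y_j^2/2}|\le C\delta^{3d/2}$. The corridors contribute $O(\delta^{1/2})$ in $L^2(\Om)$. Therefore
\[
\limsup_{\eps\to0}\Big|\E\exp\big(i\eps^{-d/2}\langle\nu_\eps,\phi\rangle\big)-\exp\big(-\tfrac12\sigma^2\|\phi\|_{L^2}^2\big)\Big|\le C\delta^{1/2}.
\]
Let $\delta\to0$, and apply the result to all multiples of $\phi$.
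\end{proof}

By \eqref{e.GHs}, $\int_D\|G_u(\cdot,y)\|_{H^s}^2u^2(y)\,dy<\infty$, so $X$ is a Gaussian element of $H^s$. By \eqref{e.linHs} with a larger exponent and Rellich's theorem, the laws of $-\eps^{-d/2}\cG_u(\nu_\eps u)$ are tight in $H^s$. For $\varphi\in C_c^\infty(\R^d)$, Lemma \ref{l.clt} applied to $u\,\cG_u\varphi$ identifies the limit of the pairing with $\varphi$. Thus, under [M],
\begin{equation}\label{e.linclt}
-\eps^{-d/2}\cG_u(\nu_\eps u)\xrightarrow{\rm distribution}X\quad\text{in }H^s,\qquad s<2-\tfrac d2.
\end{equation}
This does not use [A3].

\subsection{The centered fluctuation}
Assume [A3] and define
\[
\cN(t)=\nu_\eps\,(t-u)+\tilde f(x,t)-f(u)-f'(u)(t-u).
\]
This function is $B$-Lipschitz in $t$. Subtracting \eqref{e.hpde} from \eqref{e.rpde} gives $\cL_u\xi^\eps=-\nu_\eps u-\cN(u^\eps)$. Let $\varphi\in L^\infty(D)$ and $\phi=\cG_u\varphi$, which lies in $H^1_0\cap L^\infty$ by Lemma \ref{l.green}. Then
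\begin{equation}\label{e.exp}
\langle\xi^\eps+\cG_u(\nu_\eps u),\varphi\rangle=-\langle\cN(u^\eps),\phi\rangle=-\langle\nu_\eps\phi,\xi^\eps\rangle-\langle(h_\eps-f'(u))\phi,\xi^\eps\rangle.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $Z^\eps=u^\eps-\ol u^\eps+\cG_u(\nu_\eps u)$. By \eqref{e.exp}, $\langle Z^\eps,\varphi\rangle=-\Pi\langle\cN(u^\eps),\phi\rangle$.

\emph{Step 1: test functions.} Apply Lemma \ref{l.dec} with $n=2$, put $v=\ol u^\eps-\cK_\tau\Phi$, and split
\[
\cN(u^\eps)=\cN(\ol u^\eps)+\big[\cN(v)-\cN(\ol u^\eps)\big]+\big[\cN(u^\eps)-\cN(v)\big].
\]
For the first term, $\Pi\cN(\ol u^\eps)=\nu_\eps(\ol u^\eps-u)$. By \eqref{e.white}, its pairing with $\phi$ has $L^2(\Om)$ norm at most $C\eps^{d/2}\|\ol u^\eps-u\|_{L^2}=o(\eps^{d/2})$.

For the second term, the three parts of Lemma \ref{l.norm} give
\[
\big\|\Pi\langle\cN(v)-\cN(\ol u^\eps),\phi\rangle\big\|_{L^2(\Om)}\le C\|B\cK_\tau\Phi\|_*\le C\tau^\theta\eps^{d/2}.
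\]

The third term equals $(\nu_\eps+\hat h-f'(u))w$, where $\hat h=\int_0^1\partial_t\tilde f(x,v+tw)\,dt$. Hence
\[
\E\big|\langle\cN(u^\eps)-\cN(v),\phi\rangle\big|\le\Big(\|\nu_\eps\phi\|_{L^2(\Om,H^{-1})}+C\|\hat h-f'(u)\|_{L^2(\Om,L^2)}\Big)\,C_\tau\eps^{d/2}.
\]
Fix $\tau$ and let $\eps\to0$. The first norm tends to zero by \eqref{e.H-1}. Both $u^\eps$ and $v=u^\eps-w$ converge to $u$ in $L^2(\Om,L^2)$, so $\hat h\to f'(u)$ in measure on $D\times\Om$. Since $|\hat h-f'(u)|\le B\in L^2$, the second norm tends to zero too.

Altogether, $\limsup_{\eps\to0}\eps^{-d/2}\E|\langle Z^\eps,\varphi\rangle|\le C\tau^\theta$. As $\tau$ is arbitrarily small, the limit is zero.

\emph{Step 2: norms.} Choose $s<s'<2-\frac d2$. By \eqref{e.size} and \eqref{e.linHs}, $\eps^{-d/2}Z^\eps$ is bounded in $L^{2n}(\Om,H^{s'})$. For $\varphi\in C_c^\infty(\R^d)$, the convergence in Step 1 therefore holds in $L^n(\Om)$. Now \eqref{e.ehr} gives \eqref{e.lin}, and \eqref{e.linclt} gives \eqref{e.clt}.

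\emph{Step 3: sharpness.} Choose $\vartheta\in C_c^\infty(D)$ with $\vartheta u\not\equiv0$, and let $\vartheta_k=e^{ik\cdot x}\vartheta$. Computing $\cL_u\vartheta_k$ gives
\[
|k|^2\cG_u\vartheta_k-\vartheta_k=\cG_u\big[e^{ik\cdot x}(2ik\cdot\nabla\vartheta-\cL_u\vartheta)\big].
\]
As $|k|\to\infty$, the bracket is bounded in $H^{-1}$ and tends weakly to zero. By compactness, the right side tends to zero in $L^2$. Fatou's lemma, along subsequences converging almost everywhere, yields
\[
\liminf_{|k|\to\infty}|k|^4\,\E|\langle X,\vartheta_k\rangle|^2=\liminf_{|k|\to\infty}\sigma^2\big\|u\,|k|^2\cG_u\vartheta_k\big\|_{L^2}^2\ge\sigma^2\|\vartheta u\|_{L^2}^2>0.
\]
Since $\int_{|k|>1}|k|^{-d}dk=\infty$, we get $\E\|\vartheta X\|_{H^{2-d/2}}^2=\infty$. By the Gaussian zero-one law and Fernique's theorem \cite{Bo}, a measurable seminorm of a Gaussian vector is either almost surely infinite or square integrable. Hence $X\notin H^{2-d/2}$ almost surely.
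\end{proof}

\subsection{The uncentered error}

\begin{proof}[Proof of Theorem \ref{t.bias}]
We estimate the two terms on the right of \eqref{e.exp}. By dominated convergence, $h_\eps\to f'(u)$ in $L^2(\Om,L^2)$. So \eqref{e.sizeL2} gives, for $d\ne4$,
\begin{equation}\label{e.nl}
\E\big|\langle(h_\eps-f'(u))\phi,\xi^\eps\rangle\big|\le\|\phi\|_{L^\infty}\,o\big(\eps^{\min\{2,d/2\}}\big).
\end{equation}
If $d=4$, then $U$ and $B_2:=\max_{|t|\le U}|f''(t)|$ belong to $L^r$ for all $r<\infty$. Moreover,
\[
|h_\eps-f'(u)||\xi^\eps|\le B_2|\xi^\eps|^2\le B_2(2U)^{1/2}|\xi^\eps|^{3/2}.
\]
By H\"older's inequality, the left side of \eqref{e.nl} is at most $C\|\phi\|_{L^\infty}e_4(\eps)^{3/2}$. So \eqref{e.nl} holds for $d=4$ as well.

(i) Here $B$ is bounded, so \eqref{e.xichi} gives $\|\xi^\eps-\chi^\eps\|_{H^1}\le C\|\chi^\eps\|_{L^2}$. With \eqref{e.linHs}, this yields $\|\xi^\eps\|_{L^2(\Om,H^{s'})}\le C\eps^{d/2}$ for $0<s'<2-\frac d2$. Interpolating \eqref{e.H-1} with the $L^2$ bound shows that $\nu_\eps\phi\to0$ in $L^2(\Om,H^{-s'})$. Hence $\E|\langle\nu_\eps\phi,\xi^\eps\rangle|=o(\eps^{d/2})$. We conclude by \eqref{e.exp}, \eqref{e.nl} and \eqref{e.ehr}.

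(ii) By \eqref{e.H-1} and \eqref{e.energy}, for every $\phi\in H^1_0(D)$,
\begin{equation}\label{e.bil}
\E|\langle\nu_\eps\phi,\xi^\eps\rangle|\le C\eps^2\|\phi\|_{H^1}.
\end{equation}
We claim that $\eps^{-2}\langle\nu_\eps\phi,\xi^\eps\rangle\to-\beta\langle\phi,u\rangle$ in $L^1(\Om)$. By \eqref{e.bil}, it suffices to take $\phi\in C_c^\infty(D)$.

For $\delta>0$, let $\psi=(\delta-\Delta)^{-1}\nu$ on $\R^d$ be the usual regularized corrector. It is stationary, and $|\psi|+|\nabla\psi|\le C_\delta$. Therefore
\[
\cA(\eps^2\psi_\eps\phi)=(\nu_\eps-\delta\psi_\eps)\phi+\rho_\eps,\qquad|\rho_\eps|\le C_\delta\eps.
\]
Testing \eqref{e.xi} with $\eps^2\psi_\eps\phi$ gives
\[
\langle\nu_\eps\phi,\xi^\eps\rangle=-\eps^2\langle(\psi\nu)_\eps\phi,u\rangle+\langle\delta\psi_\eps\phi,\xi^\eps\rangle-\langle\rho_\eps+\eps^2a_\eps\psi_\eps\phi,\xi^\eps\rangle.
\]
Since $a_\eps\le B\in L^2$, the last term has $L^1(\Om)$ norm at most $C_\delta\,\eps\,e_d(\eps)=o(\eps^2)$. By \eqref{e.H-1} and \eqref{e.energy}, the middle term has $L^1(\Om)$ norm at most
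\[
C\eps^2\Big(\int\frac{\delta^2}{(\delta+|k|^2)^2}\,\frac{\mu(dk)}{|k|^2}\Big)^{1/2},
\]
and the integral tends to zero with $\delta$. By the ergodic theorem \cite[\S7.1]{JKO},
\[
\langle(\psi\nu)_\eps\phi,u\rangle\to\langle\phi,u\rangle\,\E(\psi\nu)=\langle\phi,u\rangle\int\frac{\mu(dk)}{\delta+|k|^2}\quad\text{in }L^1(\Om).
\]
Letting $\eps\to0$ and then $\delta\to0$ proves the claim. With \eqref{e.exp} and \eqref{e.nl}, we get the first assertion of (ii).

It follows that $\eps^{-2}\E\xi^\eps\to\beta\,\cG_uu$ against bounded test functions. By \eqref{e.ehr}, it remains to bound $\eps^{-2}\E\xi^\eps$ in $H^{s'}$ for each $s'<0$. For $d\ge5$ this follows from \eqref{e.sizeL2}. For $d=4$ and $r>2$, \eqref{e.exp}, \eqref{e.nl} and \eqref{e.bil} give
\[
|\langle\E\xi^\eps,\varphi\rangle|\le C\eps^2\big(\|\cG_u\varphi\|_{H^1}+\|\cG_u\varphi\|_{L^\infty}\big)\le C\eps^2\|\varphi\|_{L^r}.
\]
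Since $H^{-s'}\subset L^r$ for $r$ close to $2$, the proof is complete.
\end{proof}

\subsection{Nonlinearities of arbitrary growth}

\begin{proof}[Proof of Theorem \ref{t.ind}]
For $d\le3$ the result is contained in Theorems \ref{t.size} and \ref{t.main}. Let $d\ge4$, so that $s<0$. A superscript $j$ denotes a quantity computed after replacing $\zeta_j$ by an independent copy. We use the Efron--Stein inequality \cite{St},
\[
\E\|\Pi Y\|^2\le\frac12\sum_j\E\|Y-Y^j\|^2,
\]
which extends to Hilbert spaces by expansion in a basis. The potentials $q_\eps$ and $q_\eps^j$ agree outside $D_j=\{x\in D:|x-\eps j|\le\eps r_1\}$. These sets have bounded overlap, and $|D_j|\le C\eps^d$.

\emph{Step 1: the size.} Let $h_j$ be the average of $f'$ between $u^\eps$ and $u^{\eps,j}$. The potential $a_j=q_\eps+\lambda_1-c+h_j$ is admissible, and
\begin{equation}\label{e.res}
u^\eps-u^{\eps,j}=-(\cA+a_j)^{-1}\big[(q_\eps-q_\eps^j)u^{\eps,j}\big].
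\end{equation}
Hence $|u^\eps-u^{\eps,j}|\le2M\cG(\one_{D_j}U)$. Since $s<0$, \eqref{e.GHs} gives
\[
\|u^\eps-u^{\eps,j}\|_{H^s}^2\le C\Big(\int_{D_j}U\Big)^2\le C\eps^d\int_{D_j}U^2.
\]
Summing over $j$ proves \eqref{e.size} with $n=2$.

\emph{Step 2: comparison.} Let $0\le\varphi\in L^\infty(D)$, $\phi=\cG_u\varphi$ and $\phi_j=(\cA+a_j)^{-1}\varphi$. With $Z^\eps$ as before, \eqref{e.res} gives
\begin{equation}\label{e.Zj}
\langle Z^\eps-Z^{\eps,j},\varphi\rangle=-\int_{D_j}(q_\eps-q_\eps^j)\,(u^{\eps,j}\phi_j-u\phi).
\end{equation}
Set
\[
\eta_\eps=|u^\eps-u|+2M\sup_j\cG(\one_{D_j}U).
\]
The supremum tends to zero wherever $\cG U<\infty$, by absolute continuity of the integral. So $\eta_\eps\to0$ in measure on $D\times\Om$.

Let $h^+$ and $h^-$ be the maximum and minimum of $f'$ on $[-U,U]\cap[u-\eta_\eps,u+\eta_\eps]$. This interval contains $u^\eps$ and every $u^{\eps,j}$, so $h^-\le h_j\le h^+$. Put $a^\pm=q_\eps+\lambda_1-c+h^\pm$ and $\phi^\pm=(\cA+a^\pm)^{-1}\varphi$. By \eqref{e.dom}, $0\le\phi^+\le\phi_j\le\phi^-\le C$. Hence, for all $j$,
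\[
|u^{\eps,j}\phi_j-u\phi|\le\Xi_\eps:=C\min\{\eta_\eps,2U\}+U\big(|\phi^+-\phi|+|\phi^--\phi|\big)\le CU.
\]
By \eqref{e.Zj} and the Efron--Stein inequality,
\begin{equation}\label{e.Xi}
\E\langle Z^\eps,\varphi\rangle^2\le C\eps^d\,\E\int_D\Xi_\eps^2.
\end{equation}

\emph{Step 3: $\phi^\pm\to\phi$ in measure.} Every sequence $\eps\to0$ has a subsequence along which, for almost every $\om$, $\eta_\eps\to0$ almost everywhere and $\nu_\eps\to0$ weakly-$*$ in $L^\infty(D)$. Fix such an $\om$. Then $a^\pm-\nu_\eps\to a_0$ almost everywhere, and
\[
\|\phi^\pm\|_{H^1}^2+\int a^\pm|\phi^\pm|^2\le C.
\]
Let $\phi_0$ be a limit point of $\phi^\pm$, weakly in $H^1_0$, strongly in $L^2$ and almost everywhere. Fatou's lemma gives $\phi_0\in\cH_{a_0}$. If $z\in\cD$, the potentials $a^\pm$ are uniformly bounded where $z\ne0$, so $\int a^\pm\phi^\pm z\to\int a_0\phi_0z$. Thus $\phi_0$ solves $\cL_u\phi_0=\varphi$ against all $z\in\cD$. Since $\cD$ is dense in $\cH_{a_0}$, we have $\phi_0=\phi$. This proves the convergence.

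By dominated convergence, the right side of \eqref{e.Xi} is $o(\eps^d)$. By linearity, $\E\langle Z^\eps,\varphi\rangle^2=o(\eps^d)$ for every bounded $\varphi$. Step 1, \eqref{e.linHs} and \eqref{e.ehr} now give \eqref{e.lin} with $n=2$. Finally, \eqref{e.linclt} gives \eqref{e.clt}.
\end{proof}

\section{Further Discussions}\label{s.disc}

\subsection{Short-range correlations do not suffice for $d\ge5$}\label{s.counter}
The bound \eqref{e.size} can fail for $d\ge5$ even if $R$ has compact support and the equation is linear. Take $f=0$, $g=1$ and
\[
q(x)=1+A(x_1)\,\nu^0(x).
\]
Here $\nu^0\not\equiv0$ is a centered stationary field satisfying [I], with $|\nu^0|\le1$. The process $A$ is an independent stationary renewal process alternating between $0$ and $1$, with holding times $T$ such that $\bP(T>t)=t^{-3/2}$ for $t\ge1$. The field $q$ is ergodic, because $A$ is ergodic and $\nu^0$ is mixing. Its correlation function $\E[A(0)A(x_1)]\,\E[\nu^0(0)\nu^0(x)]$ has compact support.

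Let $E_0$ and $E_1$ be the events that $A(x_1/\eps)$ is identically $0$, respectively $1$, on $D$. Each has probability at least $\eps^{1/2}/C$. On $E_0$ we have $u^\eps=u$. Theorem \ref{t.bias}(ii), applied to the potential $1+\nu^0$, gives
\[
\E\big[\langle u^\eps-u,1\rangle\,\big|\,E_1\big]=\eps^2\big(\beta^0\langle\cG_uu,1\rangle+o(1)\big),
\]
where $\beta^0>0$ is the constant associated with $\nu^0$, and $\langle\cG_uu,1\rangle=\|u\|_{L^2}^2>0$. Therefore, for small $\eps$,
\[
\Var\langle u^\eps,1\rangle\ge\eps^{9/2}/C\gg\eps^d.
\]
This contradicts \eqref{e.size}, so [M] cannot be replaced by [R] there when $d\ge5$.

\subsection{Further studies}
The natural common strengthening of Theorems \ref{t.main} and \ref{t.ind} is that \eqref{e.clt} holds under [A1], [A2] and [M] alone. We have proved this for $d\le3$, and in any dimension when $g\in L^p$ with $p>\frac d2$. For $d\ge4$ and rougher sources, we need either the growth bound on $f'$ in [A3] or the structure [I]. We have neither a proof nor a counterexample without both of them. The obstacle is Lemma \ref{l.norm}(c): without sufficient integrability of $B$, the nonlinearity is no longer a small perturbation of the Laplacian at short scales.

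\end{document}
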